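\documentclass[12pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\sv}[1]{\|#1\|_v^*}
\newcommand{\R}{\mathbb{R}}

\title{An Elementary Proof of the Efficiency of the Undersmoothed Highly Adaptive Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study plug-in estimation of a smooth feature of a functional parameter when that parameter is fitted by the highly adaptive lasso minimum loss estimator (HAL-MLE) of any spline order. \citet{vBC19} proved that the plug-in estimator is asymptotically efficient under a global undersmoothing condition. Their theorem rests on the Donsker property of the functions with bounded sectional variation norm, and on a rate of convergence derived from entropy bounds for this class.

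In this article we give an elementary and self-contained proof. The efficient score equation follows from the triangle inequality. Asymptotic equicontinuity and the rate of convergence both follow from a single finite sample inequality, which we obtain by rounding finitely many binomial counts and conditioning on the result. Its proof needs only Jensen's inequality and binomial moments. It holds for every data distribution, and gives the rate $n^{-2/3}(\log n)^{k_1-1}$ in loss-based dissimilarity for $k_1$-dimensional data. We illustrate the argument with the treatment specific mean.
\end{abstract}

\section{Introduction}
Suppose that an i.i.d.\ sample is drawn from a distribution in an infinite dimensional model, and that we wish to estimate a pathwise differentiable feature of it. An estimator is asymptotically efficient when, up to $o_P(n^{-1/2})$, its error is the empirical mean of the canonical gradient \citep{BKRW}. A plug-in estimator generally has this property only if the underlying fit is either targeted at the feature or undersmoothed. For sieve estimators the second route is developed in \citet{Shen97}.

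Our subject is the HAL-MLE \citep{Benkeser16,vdL17}, which minimizes an empirical risk over linear combinations of splines under an $L_1$-constraint. \citet{vBC19}, henceforth vBC, showed that its plug-in estimator is efficient as soon as one of the selected basis functions has an empirical score of order $o_P(n^{-1/2})$, under conditions on the remainder and on the canonical gradient. This is their Theorem 2, which builds on their Theorem 1. Related results appear in \citet{Ertefaie23}, \citet{vdL23}, \citet{Hou26} and \citet{Meixide26}. \citet{Qiu21} obtain efficiency from sieve theory under a different condition, namely a sufficiently large bound on the variation norm.

The proof in vBC has three parts. A path through the fit is modified so that it preserves the $L_1$-norm, and the resulting change in its score is computed. The empirical process term is handled by quoting the Donsker property of the functions with bounded sectional variation norm, which comes from Vapnik--Chervonenkis theory, chaining and a theorem on convex hulls \citep{vdVW96}. The rate of convergence is quoted as well. Rates of the stated strength come from entropy bounds for multivariate distribution functions \citep{Blei07,Gao13} together with local maximal inequalities \citep{Bibaut19,Fang21}. The later treatments known to us use the same machinery.

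We simplify this proof in two ways. First, we bound all empirical scores at once by comparing the fit with one feasible competitor. Second, we replace both quoted results by one inequality, Lemma \ref{lem:main}, which we prove from scratch. Its proof partitions the possible samples instead of covering the function class. No covering numbers, symmetrization, peeling or weak convergence theory are involved. Given the lemma, each of the two theorems takes a few lines.

The ingredients have precedents. The score bound is a form of the Karush--Kuhn--Tucker conditions for the lasso \citep[see][]{Efron04}, and the idea of compensating in a single active coordinate is taken from vBC. Our decomposition of orthants is a range tree \citep{Bentley80}, of the kind used in discrepancy theory since \citet{Beck81}. Rounding with scale dependent tolerances and bounding the Shannon entropy of the result is the entropy method of that field \citep{Spencer85,Matousek99}. The conditioning step is a standard change of measure \citep[see][]{Russo16}. The overall strategy parallels the link between small ball probabilities and metric entropy \citep{Kuelbs93}, which \citet{Blei07} applied to distribution functions. We have not seen these ideas combined as in Lemma \ref{lem:main}.

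Section \ref{sec2} sets up the problem and the estimator. Section \ref{sec3} states the two theorems and the inequality, Section \ref{sec4} treats an example, and Section \ref{sec5} concludes. The Appendix contains the proofs in full.

\section{Defining the estimation problem and the HAL-MLE}\label{sec2}

\subsection{Functional parameter and sectional variation norm}
Let $O_1,\ldots,O_n$ be i.i.d.\ with law $P_0\in{\cal M}$ on a cube $[0,\tau_o]\subset\R^{k_1}$, and let $P_n$ be their empirical measure. We write $Pf=\int f\,dP$. The functional parameter $Q(P)$ takes values in a class ${\cal Q}$ of cadlag functions, and $Q_0=Q(P_0)$ minimizes the risk $P_0L(Q)$ of a loss function $L$. Put
\[
d_0(Q,Q_0)=P_0L(Q)-P_0L(Q_0),\qquad
M_{20}=\sup_{Q\in{\cal Q}}\frac{P_0\{L(Q)-L(Q_0)\}^2}{d_0(Q,Q_0)},
\]
and $M_1=\sup_{Q\in{\cal Q}}\|L(Q)\|_\infty$.

{\bf Sectional variation norm:}
A cadlag function $f$ on a cube has finite sectional variation norm when
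\[
f(o)=\int I(u\le o)\,\mu_f(du)
\]
for a finite signed measure $\mu_f$ on the cube, the inequality being coordinatewise. The norm $\sv f$ is the total mass of $|\mu_f|$. This is the usual definition with the mass $f(0)$ at the origin and the measures generated by the sections of $f$ collected into one measure \citep{Gill95,Aistleitner15}. Clearly $\|f\|_\infty\le\sv f$. By Fubini's theorem, any finite signed measure $\nu$ satisfies
\begin{equation}\label{fubini}
|\nu f|\le \sv f\,\sup_u|\nu(O\ge u)|.
\end{equation}

\subsection{The $m$-th order Spline HAL-MLE and its scores}
Let $\{\phi_j:j\in{\cal J}_n\}$ be a finite, possibly data dependent, set of tensor products of splines of order at most $m$, and write $Q_\beta=\sum_j\beta(j)\phi_j$. Given a data dependent bound $C_n=O_P(1)$, the HAL-MLE is $Q_n=Q_{\beta_n}$, where
\[
\beta_n\in\arg\min\{P_nL(Q_\beta):\ \|\beta\|_1\le C_n,\ Q_\beta\in{\cal Q}\}.
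\]
Our proofs do not use the form of the $\phi_j$, so they cover every order $m$.

{\bf Scores:}
The following conventions are those of vBC. The fit is interior to ${\cal Q}$, so that $Q_\beta\in{\cal Q}$ for $\beta$ near $\beta_n$. The derivative $\frac{d}{d\epsilon}L(Q+\epsilon\phi)|_{\epsilon=0}$ exists and is linear in $\phi$. We denote it by $S_j(Q)$ when $\phi=\phi_j$. The first order condition $P_0S_j(Q_0)=0$ holds for all $j$. The path with coefficients $(1+\epsilon h(j))\beta_n(j)$ has score
\[
S_h(Q_n)=\sum_j h(j)\beta_n(j)S_j(Q_n).
\]

{\bf Undersmoothing condition:}
Call $j$ active if $\beta_n(j)\neq0$. The global undersmoothing condition of vBC is that there are active indices and
\begin{equation}\label{under}
\lambda_n\equiv\min_{j\text{ active}}|P_nS_j(Q_n)|=o_P(n^{-1/2}).
\end{equation}

\section{Efficiency of the HAL-MLE for pathwise differentiable parameters}\label{sec3}

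\subsection{Defining the target parameter and the approximate gradient}
Let $\Psi(Q(P))$ be pathwise differentiable, with canonical gradient $D^*(Q(P),G(P))$ for a nuisance parameter $G(P)\in{\cal G}$. We take $\Psi$ to be real valued, since a vector valued parameter is handled one component at a time. Write $G_0=G(P_0)$ and $D_0=D^*(Q_0,G_0)$, so that $P_0D_0=0$. The exact remainder is
\[
R_2((Q,G),(Q_0,G_0))=\Psi(Q)-\Psi(Q_0)+P_0D^*(Q,G).
\]
Let $D_n^*(Q_n,G_0)=S_{h_n^*}(Q_n)$ be a score chosen to approximate $D^*(Q_n,G_0)$. We abbreviate it to $D_n$. One possible choice has the form $D^*(Q_n,G_{0n})$ with $G_{0n}\in{\cal G}$.

\subsection{One active score controls all scores}
The first theorem contains Theorem 1 of vBC.

\begin{theorem}\label{th:score}
\begin{itemize}
\item[(a)] For every vector $a\in\R^{{\cal J}_n}$,
\begin{equation}\label{kkt}
\Big|\sum_j a(j)P_nS_j(Q_n)\Big|\le\lambda_n\|a\|_1.
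\end{equation}
In particular, (\ref{under}) and $\|h_n^*\|_\infty=O_P(1)$ imply $P_nD_n=o_P(n^{-1/2})$.
\item[(b)] Let $j^*$ minimize $P_0\phi_j$ over the active indices. Suppose that the scores $S_j(Q)$ have uniformly bounded sectional variation norm, or lie in some other fixed $P_0$-Donsker class, and that $P_0S_{j^*}(Q_n)^2\to_p0$. Then (\ref{under}) holds provided that
\[
b_n\equiv P_0\{S_{j^*}(Q_n)-S_{j^*}(Q_0)\}=o_P(n^{-1/2}).
\]
\item[(c)] The condition on $b_n$ holds if $b_n^2=O_P(P_0\phi_{j^*}\cdot d_0(Q_n,Q_0))$ and, for some $\alpha$, $d_0(Q_n,Q_0)=O_P(n^{-1/2-\alpha})$ and $P_0\phi_{j^*}=o_P(n^{-1/2+\alpha})$.
\end{itemize}
\end{theorem}

\subsection{One inequality controls the empirical process}

\begin{lemma}\label{lem:main}
There is a constant $K$, depending only on $k_1$, with the following property. For every $P_0$, every $n$ and every $x\in[1,n^{1/6}]$, there is a random variable $Z\ge0$ with $EZ\le K$ such that, almost surely,
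\begin{equation}\label{main}
\sqrt n\,|(P_n-P_0)f|\le x^3P_0f^2+\frac{(1+\log x)^{k_1-1}}{x}\,Z
\qquad\text{for all $f$ with }\sv f\le1.
\end{equation}
\end{lemma}
The variable $Z$ may depend on auxiliary random numbers that are used to break ties. The idea of the proof is to record a coarse summary $T$ of the sample and to pass through $\bar P=E(P_n\mid T)$. The summary determines the empirical distribution function accurately, so $P_nf$ is close to $\bar Pf$ by (\ref{fubini}). It also carries little information, so $\bar Pf$ is close to $P_0f$.

Taking $x$ of order $n^{1/6}$ will give the rate of convergence. Keeping $x$ fixed gives asymptotic equicontinuity.

\begin{corollary}\label{cor}
If $f_n$ are random functions with uniformly bounded sectional variation norm and $P_0f_n^2\to_p0$, then $(P_n-P_0)f_n=o_P(n^{-1/2})$.
\end{corollary}

\subsection{Efficiency and rate of convergence of the HAL-MLE}
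We can now state the main theorem, Theorem 2 of vBC. Let $\alpha(k_1)=1/\{2(k_1+2)\}$.

\begin{theorem}\label{th:eff}
{\rm (a) Efficiency.} Assume (\ref{under}), $\|h_n^*\|_\infty=O_P(1)$ and $P_0(D_n-D_0)^2\to_p0$, together with one of the following two sets of conditions.
\begin{itemize}
\item[(i)] $D_n=D^*(Q_n,G_{0n})$; $R_2((Q_n,G_{0n}),(Q_0,G_0))=o_P(n^{-1/2})$; and the functions $D^*(Q,G)$, $Q\in{\cal Q}$, $G\in{\cal G}$, have uniformly bounded sectional variation norm.
\item[(ii)] $R_2((Q_n,G_0),(Q_0,G_0))=o_P(n^{-1/2})$; $P_0\{D_n-D^*(Q_n,G_0)\}=o_P(n^{-1/2})$; and the functions $D^*(Q,G_0)$ and $D_n^*(Q,G_0)$, $Q\in{\cal Q}$, have uniformly bounded sectional variation norm.
\end{itemize}
Then $\Psi(Q_n)-\Psi(Q_0)=P_nD_0+o_P(n^{-1/2})$, that is, $\Psi(Q_n)$ is asymptotically efficient.

\medskip\noindent
{\rm (b) Rate.} Assume $M_{20}<\infty$ and $\sup_{Q\in{\cal Q}}\sv{L(Q)}<\infty$. Let $\tilde Q_n\in{\cal Q}$, possibly data dependent, satisfy $P_nL(Q_n)\le P_nL(\tilde Q_n)$ with probability tending to one. Then
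\[
d_0(Q_n,Q_0)\le3\,d_0(\tilde Q_n,Q_0)+O_P\big(n^{-2/3}(\log n)^{k_1-1}\big).
\]
With $\tilde Q_n=Q_0$ this gives $d_0(Q_n,Q_0)=O_P(n^{-1/2-\alpha(k_1)})$.
\end{theorem}

\paragraph{Remark: The hypotheses for the rate.}
In vBC the rate is quoted from earlier work, and only $M_1,M_{20}<\infty$ is listed next to it. Part (b) makes explicit the two other hypotheses behind that quotation. Part (a) uses neither of them.

The first is the bound on $\sv{L(Q)}$ \citep{vdL17,Cai20}, which implies $M_1<\infty$. Some condition of this kind is unavoidable. Indeed, let $O$ be uniform on $[0,1]$, let $L(Q_0)=0$, and let the other losses range over the functions $1-2I_F$, with $F$ a finite union of intervals of total length at most $1/4$. Then $M_1=1$ and $M_{20}\le2$, yet every empirical risk minimizer has $d_0\ge1/2$.

The second is that the fit can compete with $Q_0$. In vBC this is arranged by taking $C_n$ at least as large as the $m$-th order variation norm of $Q_0$, and a set of knots that does not restrict the minimization. A general $\tilde Q_n$ also allows for knots that do restrict it, as in \citet{Munch24}.

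\section{Example: HAL-MLE of the treatment specific mean}\label{sec4}
Let $O=(W,A,Y)$ with $A\in\{0,1\}$ and $Y\in[0,1]$. Put $Q_0(W)=E(Y\mid A=1,W)$ and $G_0(W)=P_0(A=1\mid W)$. The target is $\psi_0=P_0Q_0$, and its nonparametric canonical gradient is $D_0=A(Y-Q_0)/G_0+Q_0-\psi_0$. We use the loss $L(Q)=A(Y-Q(W))^2/2$ on ${\cal Q}=\{Q:\sv Q<C^u\}$. Assume (\ref{under}), $\sv{Q_0}\le C_n<C^u$ and $\sv{1/G_0}<\infty$.

{\bf Basis functions:}
Take $m=0$, with one indicator $I(u\le\cdot)$ for each pattern that such indicators produce on $W_1,\ldots,W_n$. By moving the mass of $\mu_g$ to the chosen knots, we see that any $g$ of finite norm agrees on the sample with some $Q_a$ having $\|a\|_1\le\sv g$. For $g=Q_0$ this gives $P_nL(Q_n)\le P_nL(Q_0)$. For $g=1/G_0$, inequality (\ref{kkt}) gives $|P_n\{A(Y-Q_n)/G_0\}|\le\lambda_n\sv{1/G_0}$.

{\bf Efficiency:}
A product of orthant indicators is an orthant indicator, so $\sv{fg}\le\sv f\sv g$, and the losses have bounded norm. Also $d_0(Q,Q_0)=P_0A(Q-Q_0)^2/2$, and $M_{20}<\infty$ because $Y$ and $Q$ are bounded. Since $1/G_0$ is bounded, Theorem \ref{th:eff}(b) gives $P_0(Q_n-Q_0)^2\to_p0$. The function $f_n=(1-A/G_0)(Q_n-Q_0)$ has $P_0f_n=0$, so Corollary \ref{cor} yields
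\[
P_nQ_n-\psi_0-P_nD_0=(P_n-P_0)f_n-P_n\{A(Y-Q_n)/G_0\}=o_P(n^{-1/2}).
\]
Thus $P_nQ_n$ is efficient. Because (\ref{kkt}) also covers the inactive indices, we did not have to assume that the active basis functions approximate $1/G_0$.

\section{Discussion}\label{sec5}
The efficiency of the undersmoothed HAL-MLE reduces to the two finite sample inequalities (\ref{kkt}) and (\ref{main}). The first identifies $\lambda_n$ as the largest empirical score of any basis function, which is the lasso penalty. Condition (\ref{under}) therefore says that the penalty is $o_P(n^{-1/2})$. The second does the work of the empirical process theory, without any assumption on $P_0$.

The rate $n^{-2/3}$ up to logarithmic factors is known \citep{Bibaut19,Fang21}, and we do not claim that our power of $\log n$ is optimal. As in vBC, the conditions on the remainder and on $D_n$ have to be verified for each target parameter.

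\appendix
\section*{Appendix}

\section{Proof of Theorem \ref{th:score}}
(a) Let $g(j)=P_nS_j(Q_n)$. Let $i$ be an active index with $|g(i)|=\lambda_n$, and let $e$ be the $i$-th unit vector times the sign of $\beta_n(i)$. For small $\epsilon>0$, subtracting $\epsilon\|a\|_1e$ from $\beta_n$ lowers its $L_1$-norm by $\epsilon\|a\|_1$, and then adding $\pm\epsilon a$ raises it by at most that much. So $\beta_n+\epsilon(\pm a-\|a\|_1e)$ is feasible, and the derivative of the empirical risk in this direction is nonnegative:
\[
\pm a^\top g\ge\|a\|_1\,e^\top g\ge-\lambda_n\|a\|_1.
\]
This is (\ref{kkt}). The choice $a(j)=h_n^*(j)\beta_n(j)$ gives $|P_nD_n|\le\lambda_nC_n\|h_n^*\|_\infty$.

(b) Since $P_0S_{j^*}(Q_0)=0$, we have $\lambda_n\le|(P_n-P_0)S_{j^*}(Q_n)|+|b_n|$. The first term is $o_P(n^{-1/2})$ by Corollary \ref{cor}. If another Donsker class is assumed, the conclusion of that corollary is the asymptotic equicontinuity that comes with the assumption \citep[Lemma 19.24]{vdV98}.

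(c) Multiplying the two rates gives $b_n^2=o_P(n^{-1})$. $\Box$

\section{Proof of Theorem \ref{th:eff}}
(a) Since $P_0D_0=0$, we have the identity
\[
\Psi(Q_n)-\Psi(Q_0)-P_nD_0=\{\Psi(Q_n)-\Psi(Q_0)+P_0D_n\}-P_nD_n+(P_n-P_0)(D_n-D_0).
\]
Under (i) the term in braces is $R_2((Q_n,G_{0n}),(Q_0,G_0))$. Under (ii) it is $R_2((Q_n,G_0),(Q_0,G_0))+P_0\{D_n-D^*(Q_n,G_0)\}$. In both cases it is $o_P(n^{-1/2})$. So is the second term, by Theorem \ref{th:score}(a), and so is the third, by Corollary \ref{cor}.

(b) Put $f_Q=L(Q)-L(Q_0)$, and let $C>0$ bound $\sv{f_Q}$. Choose $c\in(0,1]$ with $c^3M_{20}\le C/2$. For large $n$, apply Lemma \ref{lem:main} to $f_Q/C$ with $x=cn^{1/6}$. Since $P_0f_Q^2\le M_{20}d_0(Q,Q_0)$, we get
\[
|P_nf_Q-d_0(Q,Q_0)|\le\tfrac12d_0(Q,Q_0)+\xi_n\qquad\text{for all }Q\in{\cal Q},
\]
where $\xi_n\ge0$ and $E\xi_n=O(n^{-2/3}(\log n)^{k_1-1})$. Hence, with probability tending to one,
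\[
\tfrac12d_0(Q_n,Q_0)-\xi_n\le P_nf_{Q_n}\le P_nf_{\tilde Q_n}\le\tfrac32d_0(\tilde Q_n,Q_0)+\xi_n,
\]
which is the first claim. For the second, note that $1/2+\alpha(1)=2/3$, in which case there is no logarithmic factor, and that $1/2+\alpha(k_1)<2/3$ for $k_1\ge2$. $\Box$

\section{Proof of Lemma \ref{lem:main} and Corollary \ref{cor}}
Write $k=k_1$ and $w_\ell=(\ell+1)^{k-1}$. The symbol $\lesssim$ hides constants that depend only on $k$. To break ties, attach an independent uniform variable $V$ to each observation. From now on $P_0$ and $P_n$ refer to the pairs $(O,V)$.

\subsection{Decomposing orthants by repeated halving}
\begin{lemma}\label{lem:halve}
For each $\ell\ge0$ there is a family ${\cal B}_\ell$ of at most $2^\ell w_\ell$ sets, each of $P_0$-probability $2^{-\ell}$, with the following property. For any $\ell_1\ge0$, each orthant $\{O\ge u\}$ is a disjoint union of at most $w_\ell$ members of ${\cal B}_\ell$ for each $\ell\le\ell_1$, and of subsets of at most $w_{\ell_1}$ members of ${\cal B}_{\ell_1}$.
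\end{lemma}
{\bf Proof:}
To halve a set $B$ along coordinate $r$, take a median $c$ of $O(r)$ given $B$, and use $V$ to divide the points with $O(r)=c$. This splits $B$ into sets $B^-$ and $B^+$ of equal probability, with $O(r)\le c$ on $B^-$ and $O(r)\ge c$ on $B^+$. Fix one such split for each $B$ and $r$. Let ${\cal B}_\ell$ consist of the sets obtained from the whole space by $\ell$ successive halvings along coordinates $r_1\le\cdots\le r_\ell$. There are at most $w_\ell$ such sequences, and each yields $2^\ell$ sets.

Now fix $u$. A label $r$ on a set will record that $O(i)\ge u(i)$ on that set for all $i<r$. Start with the whole space, labeled $1$. In each round, halve every set $B$ with a label $r\le k$ along coordinate $r$.
\begin{itemize}
\item If $u(r)\le c$, give $B^-$ the label $r$ and $B^+$ the label $r+1$.
\item If $u(r)>c$, discard $B^-$, which misses the orthant, and give $B^+$ the label $r$.
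\end{itemize}
A set with label $k+1$ lies in the orthant and is put aside. After $\ell_1$ rounds, the orthant is the disjoint union of the sets put aside and of its intersections with the remaining sets.

A set produced in round $\ell$ belongs to ${\cal B}_\ell$. Two halves never receive the same label, so the set is determined by the rounds in which its label went up. For a set put aside, these are round $\ell$ and $k-1$ earlier rounds. For a remaining set, there are at most $k-1$ of them. Either way there are at most $w_\ell$ possibilities. $\Box$

\subsection{Conditioning on rounded counts}
{\bf Proof of Lemma \ref{lem:main}:}
Put $\ell_0=2\log_2x$, $\ell_1=\lfloor\log_2n\rfloor$ and $\theta_\ell=2^{-|\ell-\ell_0|/8}$. Since $\ell+1\le(\ell_0+1)(1+|\ell-\ell_0|)$, we have
\[
\Theta\equiv\sum_{\ell\ge0}w_\ell\theta_\ell\lesssim(1+\log x)^{k-1}.
\]
For $\ell\le\ell_1$ and $B\in{\cal B}_\ell$, let $X_B=\sqrt n(P_n-P_0)(B)$. Then
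\begin{equation}\label{mom}
EX_B^2\le2^{-\ell},\qquad EX_B^6\le41\cdot2^{-3\ell}.
\end{equation}
For the second bound, expand the sixth power of the centered binomial count $\sqrt nX_B$. Only the 41 partitions of six factors into blocks of size at least two contribute. One with $b\le3$ blocks contributes at most $(n2^{-\ell})^b\le(n2^{-\ell})^3$, because $n2^{-\ell}\ge1$.

Let $T_B$ be $xX_B/\theta_\ell$ rounded toward zero to an integer. Let $T$ be the vector of all the $T_B$, which takes finitely many values, and let $p(t)=\Pr(T=t)$. Define the random probability measure $\bar P=E(P_n\mid T)$.

{\bf Step 1: $\bar P$ is close to $P_0$.}
Let $s=x^3/\sqrt n\le1$. Fix a value $t$ with $p(t)>0$ and a function $f$ with $|f|\le1$. By Jensen's inequality, and since $e^y\le1+y+y^2$ for $|y|\le1$,
\[
e^{nsE(P_nf\mid T=t)}\le E(e^{nsP_nf}\mid T=t)\le\frac{(P_0e^{sf})^n}{p(t)}\le\frac{e^{nsP_0f+ns^2P_0f^2}}{p(t)}.
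\]
Take logarithms, divide by $s\sqrt n=x^3$, and do the same for $-f$. This gives a deterministic inequality for every pair $(t,f)$. So, almost surely, for all such $f$ at once,
\begin{equation}\label{step1}
\sqrt n\,|(\bar P-P_0)f|\le x^3P_0f^2+x^{-3}\log\frac1{p(T)}.
\end{equation}

{\bf Step 2: $P_n$ is close to $\bar P$.}
The value of $T$ confines $X_B$ to an interval of length at most $2\theta_\ell/x$. Hence $\sqrt n|(P_n-\bar P)(B)|\le2\theta_\ell/x$ for $B\in{\cal B}_\ell$. Let $N$ be the largest number of observations in a member of ${\cal B}_{\ell_1}$. On a subset of such a member, $P_n$ and $\bar P$ differ by at most $\{N+E(N\mid T)\}/n$. Lemma \ref{lem:halve} and (\ref{fubini}) now give, for all $f$ with $\sv f\le1$,
\begin{equation}\label{step2}
\sqrt n\,|(P_n-\bar P)f|\le\frac{2\Theta}{x}+\Delta,\qquad
\Delta\equiv\frac{w_{\ell_1}\{N+E(N\mid T)\}}{\sqrt n}.
\end{equation}
As $n2^{-\ell_1}<2$, we have $N\le2+(\sum_{B\in{\cal B}_{\ell_1}}n^3X_B^6)^{1/6}$. By (\ref{mom}) and Jensen's inequality, $EN\lesssim(nw_{\ell_1})^{1/6}$. Therefore $E\Delta\lesssim w_{\ell_1}^{7/6}n^{-1/3}\lesssim n^{-1/6}\le1/x$.

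{\bf Step 3: $T$ carries little information.}
Let $\rho_\ell=x2^{-\ell/2}/\theta_\ell$ and $\sigma_\ell=\min(\rho_\ell,\rho_\ell^3)$. Rounding $y$ toward zero gives an integer of absolute value at most $\min(y^2,y^6)$. So (\ref{mom}) yields $E|T_B|\le41\sigma_\ell^2$ for $B\in{\cal B}_\ell$.

For any probability mass function $q$, Jensen's inequality gives $E\log\{q(T)/p(T)\}\le0$. Take for $q$ the product over all $B$ of the mass functions on the integers proportional to $e^{-|i|/\sigma_\ell}$. The normalizing sum of such a factor is at most $1+2\sigma_\ell\le e^{2\sigma_\ell}$, and so
\[
E\log\frac1{p(T)}\le\sum_{\ell\le\ell_1}\sum_{B\in{\cal B}_\ell}\Big(\frac{E|T_B|}{\sigma_\ell}+2\sigma_\ell\Big)\le43\sum_{\ell\le\ell_1}w_\ell2^\ell\sigma_\ell.
\]
For $\ell\le\ell_0$ we have $2^\ell\rho_\ell=x^2\theta_\ell^3$, and for $\ell\ge\ell_0$ we have $2^\ell\rho_\ell^3=x^2\theta_\ell$. Thus $2^\ell\sigma_\ell\le x^2\theta_\ell$ in both cases, and $E\log(1/p(T))\le43x^2\Theta$.

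Finally, add (\ref{step1}) and (\ref{step2}). Apart from $x^3P_0f^2$, the right-hand side is a nonnegative random variable that does not depend on $f$. Its mean is at most $45\Theta/x+E\Delta\lesssim(1+\log x)^{k-1}/x$. This proves (\ref{main}). $\Box$

\medskip\noindent
{\bf Proof of Corollary \ref{cor}:}
By scaling we may assume $\sv{f_n}\le1$. For fixed $x\ge1$ and $\delta>0$, we have $x^3P_0f_n^2\to_p0$, so (\ref{main}) and Markov's inequality give
\[
\limsup_{n\to\infty}\Pr\big(\sqrt n\,|(P_n-P_0)f_n|>2\delta\big)\le\frac{K(1+\log x)^{k-1}}{\delta x}.
\]
Let $x\to\infty$. $\Box$

\end{document}
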